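# The empirical measure is not optimal for estimating the 1-Wasserstein distance in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of estimating $W_1(\mu,\nu)$ from $n$ samples of two arbitrary probability measures on the unit square. The distance between the empirical measures has worst-case error of order $\sqrt{\log n/n}$, the Ajtai–Komlós–Tusnády rate. We prove that this is not the minimax rate: there is an estimator with error $O(n^{-1/2}(\log n)^\gamma)$ for an explicit $\gamma<1/2$. No regularity or separation is assumed. The main tool is a comparison theorem which transfers a random Kantorovich potential from one multiscale noise to any other with the same local second moments.

**Contents.** 1. Introduction. 2. Results and applications. 3. Proof of Theorem 2.1. 4. Proof of Theorem 2.3. Appendix A. An entropic transport functional. Appendix B. Test functions in Lipschitz coordinates.

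## 1. Introduction

### 1.1. Generalities

Let $E=[0,1]^2$, let $\mu\in\mathcal P(E)$, and let $L_n$ be the empirical measure of $n\ge2$ independent variables with law $\mu$. Then

$$\mathbb E\,W_1(L_n,\mu)\le C\sqrt{\frac{\log n}{n}}.\tag{1}$$

For the uniform measure this is due to M. Ajtai, J. Komlós and G. Tusnády [2], who also proved the reverse inequality. The general case is due to M. Talagrand [20]; see also [5]. Deviation bounds were obtained by F. Bolley, A. Guillin and C. Villani [7]. E. Boissard [6] derived such bounds from the Gaussian concentration of $W_1(L_n,\mu)$ around its mean, which takes place at scale $n^{-1/2}$. The logarithm in (1) is thus a bias.

A basic use of these bounds is the comparison of two unknown laws. If $L_n'$ is the empirical measure of an independent sample of $\nu$, the *plug-in estimator* $W_1(L_n,L_n')$ approximates $W_1(\mu,\nu)$ at the rate (1), and no better when $\mu=\nu$ is uniform. Can its bias be removed? Define the minimax risk

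$$\mathcal R_n=\inf_{\widehat W}\ \sup_{\mu,\nu\in\mathcal P(E)}\mathbb E\,\big|\widehat W-W_1(\mu,\nu)\big|,$$

where $\widehat W$ runs over all measurable functions of the two samples.

T. Liang [13] and J. Niles-Weed and P. Rigollet [17] showed that on cubes the plug-in estimator is optimal up to logarithmic factors. Results of the same precision for smooth costs and for separated measures are in [14] and [11]. Niles-Weed and Rigollet ask for the logarithmic gap to be closed, with emphasis on high dimension. They point out that for the total variation distance a logarithmic gain over the plug-in estimator does occur [21]. In the plane, the best bounds we know of are

$$\frac{c}{\sqrt n}\le\mathcal R_n\le C\sqrt{\frac{\log n}{n}}.$$

The upper bound is the minimax rate for estimating the measure $\mu$ itself in $W_1$ distance [18].

We prove that the upper bound can be improved by a power of $\log n$. So in the plane the plug-in estimator is not rate-optimal, and estimating the distance is strictly easier than estimating the measures. We do not determine the exact order of $\mathcal R_n$.

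The results are stated in Section 2. Section 3 deduces the main bound from the comparison theorem, which is proved in Section 4. Two deterministic lemmas are proved in the appendices.

### 1.2. Duality and Haar functions

The symbols $\lesssim$, $O(\cdot)$, $c$ and $C$ involve absolute constants only. We write $|Q|$ for area, $\langle u\rangle_Q$ for the average of $u$ over $Q$, and $(u,v)$ for the inner product in $L^2$. Matrices carry the operator norm, and symmetric matrices are ordered as quadratic forms. Relative entropy is denoted by $H(\cdot|\cdot)$.

For $y\in L^2(E)$ with zero integral, set

$$\|y\|_*=\sup\{(f,y): f\text{ is 1-Lipschitz}\}.$$

By the Kantorovich–Rubinstein theorem, the $W_1$ distance between two densities is the $\|\cdot\|_*$ norm of their difference.

Let $\mathcal D_j$ be the set of dyadic squares of *level* $j$, that is, of side $2^{-j}$. A dyadic square $I$ of side $l$ carries three $L^2$-normalized Haar functions. Each such function $\psi$ has zero mean along the lines parallel to one of the axes. Integrating along these lines gives a vector field $h_\psi$ supported in $I$, with $|h_\psi|\le1$ and total variation $O(l)$, such that $(f,\psi)=(\nabla f,h_\psi)$ for Lipschitz $f$. For a finite Haar sum $y$, put $h(y)=\sum_\psi(y,\psi)h_\psi$. Then

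$$(f,y)=(\nabla f,h(y)),\qquad \|y\|_*\le\|h(y)\|_1.\tag{2}$$

If $y$ involves only squares of side at most $l$, summing over levels gives $\|h(y)\|_2\lesssim l\|y\|_2$.

## 2. Results and applications

### 2.1. The main bound

**Theorem 2.1.** *Let $\gamma=\frac12-\frac1{160}$. There is an absolute constant $C$ such that, for all $n\ge2$,*

$$\mathcal R_n\le C\,\frac{(\log n)^{\gamma}}{\sqrt n}.$$

*The same bound holds when $W_1$ is defined by any norm on $\mathbb R^2$ dominated by the Euclidean norm.*

**Corollary 2.2.** *For every $n\ge2$ and $t>0$ there is an estimator $\widehat W$ such that, for all $\mu,\nu\in\mathcal P(E)$,*

$$\mathbb P\big(|\widehat W-W_1(\mu,\nu)|\ge t\big)\le2\exp\Big(-\frac{c\,nt^2}{(\log n)^{2\gamma}}\Big).$$

*Proof.* We may assume $t\le2$. Let $k=\lfloor c'nt^2/(\log n)^{2\gamma}\rfloor$, with $c'$ small. If $k=0$ the bound is trivial for small $c$. Otherwise split the data into $k$ blocks, on each of which Theorem 2.1 gives risk at most $t/4$. By the inequalities of Markov and Hoeffding, the median of the $k$ estimates has error at least $t$ with probability at most $e^{-k/8}$. ∎

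*Remark.* Take $t=c_1\sqrt{\log n/n}$ with $c_1$ small. The bound of the corollary tends to $0$. For the plug-in estimator and $\mu=\nu$ uniform, the same probability tends to $1$, by [2] and concentration.

### 2.2. A comparison theorem for random potentials

Let $K$ be a large integer, which will be the number of dyadic scales resolved by the sample. Set

$$\Lambda=K^{1/160},\quad \eta=\Lambda^{-14},\quad\delta=\Lambda^{-28},\quad\kappa=\lceil100\log_2K\rceil,\quad\Gamma=2^\kappa,$$

$$J=10\kappa\lceil\Lambda^2\rceil,\quad N=\lfloor K/J\rfloor,\quad T_0=C_0\Lambda^2J/\sqrt K,\quad T=(3/\eta)^{1/4}T_0.$$

The absolute constant $C_0$ is fixed in Lemma 3.1. Since $J\lesssim\Lambda^3$, we have $NT_0^2\lesssim\Lambda^7$, $NT^2\lesssim\Lambda^{14}$ and $T\lesssim\Lambda^{-71}$. Hence

$$N\Big(T_0^2\sqrt\eta+\frac{T^2\delta}{\eta}+\frac{T^3}{\delta^2}\Big)\lesssim1,\qquad \frac T\delta\to0.\tag{3}$$

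Since $\Gamma\ge K^{100}$, terms carrying a negative power of $\Gamma$ will be negligible.

The squares of $\mathcal Q_k=\mathcal D_{kJ}$, $0\le k\le N$, are called *cells*. For $Q\in\mathcal Q_k$ with $k<N$, let $\ell$ be its side, and set

$$\ell'=2^{-J}\ell,\qquad a=\Gamma/\ell,\qquad b=\Gamma^{-3}/\ell'.$$

The letter $q$ denotes a cell of $\mathcal Q_{k+1}$ contained in $Q$, and $\operatorname{Av}_q$ is the average over these cells.

Let $\mathcal B$ be the set of symmetric $2\times2$ matrices $B$ with entries in $\delta\mathbb Z$ and $\eta\le B\le3$. It has at most $K$ elements. Identify $Q$ with a torus, with orthonormal Fourier basis $(e_\omega)$, $\omega\in\frac{2\pi}\ell\mathbb Z^2$. For $y\in L^2(Q)$ of zero mean and $B\in\mathcal B$, define

$$D_By=B^{-1}\nabla\sum_{a\le|\omega|\le b}\frac{\hat y(\omega)}{\omega\cdot B^{-1}\omega}\,e_\omega .$$

This field minimizes $\int_QBD\cdot D$ among the periodic fields $D$ for which $-\operatorname{div}D$ is the part of $y$ with frequencies in $[a,b]$. We attach to $y$ the matrices

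$$\Sigma_{Q,B}(y)=\langle D_By\otimes D_By\rangle_Q$$

and two seminorms:

$$[y]_Q=\max_{B\in\mathcal B}\ \sup_Q\frac{|B^{1/2}D_By|}{(\det B)^{1/4}},\qquad R_Q(y)=\max_{B\in\mathcal B}\ \sup_{\operatorname{Lip}(f)\le1}\big|\langle fy-\nabla f\cdot D_By\rangle_Q\big|.$$

Observe that $|D_By|\le(3/\eta)^{1/4}[y]_Q$. In particular $[y]_Q\le T_0$ implies $|D_By|\le T$.

**Definition.** A *noise* consists of a finite probability space $\Omega$, a filtration $(\mathcal F_k)_{k\le N}$ with $\mathcal F_0$ trivial, and random functions $y_0,\dots,y_{N-1}\in L^2(E)$ with the following properties. Each $y_k$ is $\mathcal F_{k+1}$-measurable, has zero mean on every cell of $\mathcal Q_k$, and satisfies $\mathbb E[y_k|\mathcal F_k]=0$.

Given a deterministic array of matrices $\Sigma^*=(\Sigma^*_{Q,B})$, put for $Q\in\mathcal Q_k$

$$d_Q=\max_{B\in\mathcal B}\big|\mathbb E[\Sigma_{Q,B}(y_k)|\mathcal F_k]-\Sigma^*_{Q,B}\big|+\mathbb E\Big[R_Q(y_k)+(1+[y_k]_Q^2)\mathbf 1_{[y_k]_Q>T_0}\,\Big|\,\mathcal F_k\Big].$$

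The *defect* of the noise with respect to $\Sigma^*$ is

$$\operatorname{def}(y)=\sum_{k<N}\sum_{Q\in\mathcal Q_k}|Q|\,\mathbb E\,d_Q.$$

**Theorem 2.3.** *Let $K$ be large enough. Let $y$ and $y'$ be noises on spaces $\Omega$ and $\Omega'$, with defects measured with respect to the same array. For every random 1-Lipschitz function $f$ on $\Omega$ there is a random Lipschitz function $f'$ on $\Omega'$ such that:*

1. *$\mathbb E'f'=\mathbb Ef$;*
2. *for almost every $x$, $\nabla f'(x)$ lies in the convex hull of the possible values of $\nabla f(x)$;*
3. $\displaystyle\mathbb E'\Big(f',\sum_ky'_k\Big)\ge\mathbb E\Big(f,\sum_ky_k\Big)-C-CK\big(\operatorname{def}(y)+\operatorname{def}(y')\big).$

### 2.3. Comments

In our application the expectations in (3) of Theorem 2.3 can be of order $\Lambda$, while the loss is $O(1)$. This ratio is the gain over the rate (1).

The statistical argument runs as follows. Draw two candidates for $\mu-\nu$ from a posterior distribution. Each differs from the posterior mean by a noise. The data do not determine this noise, but they do determine its local second moments. Theorem 2.3 then turns optimal potentials for one candidate into almost equally good potentials for the other. The exact identity $\mathbb E'f'=\mathbb Ef$ is essential, because the posterior mean may be polynomially larger than the noise.

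The dimension enters because in the plane all $K$ scales contribute equally to (1). The gradient of a potential is a bounded martingale across scales, so its increments are typically small. This is why second moments suffice.

The closest earlier use of this picture that we know is by V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan [4]. They identify the constant in [2], on the torus, through a variational martingale problem. Their work concerns uniform samples. Here the law of the noise is unknown, and the noise is added to an arbitrary signal.

Several tools are borrowed. The use of fluxes follows the PDE approach to matching [3]. Lemma 3.2 is a form of the pinning argument of [15, 19]. Reweighting by martingale linear tilts comes from stochastic localization [9]. The functional of Appendix A was suggested by Krylov's regularization of Bellman equations [12], and its covariance identities are those used in [8]. Appendix B combines Lipschitz truncation [1, 10] with the idea of harmonic coordinates from homogenization.

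The exponent $1/160$ is not optimized. The estimator is obtained as the solution of a finite minimax problem, and we make no claim about its computational cost.

## 3. Proof of Theorem 2.1

We may assume that $n$ is large and that $5n$ samples of each measure are available. Let $K=\lfloor\log_4n\rfloor$.

### 3.1. Reduction to a Bayesian problem

Spreading the mass of $\mu$ and $\nu$ uniformly in each square of $\mathcal D_K$ changes $W_1$ by $O(n^{-1/2})$. We record only the square in which each sample falls. Rounding the masses to multiples of $n^{-4}$, with total mass preserved, changes $W_1$ by $O(n^{-3})$ and the law of the data by $O(n^{-2})$ in total variation. Estimators may be taken bounded, so both changes are harmless.

The parameter is now

$$\lambda=\tfrac12(\mu\otimes\delta_++\nu\otimes\delta_-),$$

a probability measure on $\mathcal D_K\times\{+,-\}$ ranging over a finite set. Using fair coins we obtain $5n$ independent samples of $\lambda$. The coins can be averaged out at the end, since the loss is convex. Put

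$$\beta=\Lambda\sqrt{n/K},\qquad \xi(\lambda)=\beta\sum_{I\in\mathcal D_K}\big(\lambda(I,+)-\lambda(I,-)\big)\frac{\mathbf 1_I}{|I|},$$

$$F(\lambda)=\tfrac\beta2W_1(\mu,\nu)=\max_f\,(f,\xi(\lambda)).$$

The maximum is over the *admissible* functions, those whose gradient lies almost everywhere in the unit ball of the dual norm. They are 1-Lipschitz.

It suffices to estimate $F$ with risk $O(1)$. By the minimax theorem for a finite parameter set and a convex loss, it suffices to bound the Bayes risk of every prior by $O(1)$.

Let $p=(\mu+\nu)/2$. Use $n$ samples to form its empirical version $p^0$, and set $m=2p^0+\mathrm{Leb}$, a measure of mass $3$. By the Chernoff bound, with probability at least $1-2ne^{-\Gamma^2/8}$,

$$p(I)\le m(I)\quad\text{for every dyadic square of level at most }K-\kappa.\tag{4}$$

Since $F\le\beta$, the complementary event contributes $o(1)$ to the risk. Condition the prior on these $n$ samples and on (4). From now on $m$ is fixed, every $\lambda$ in the support of the prior satisfies (4), and we have fresh samples $Z_1,\dots,Z_{4n}$.

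For $k<N$, the $k$-th *window* is the set of levels

$$kJ+2\kappa\le j\le(k+1)J-4\kappa .$$

A dyadic square $I$ is *kept* if its level is in a window and $m(I')\le\Lambda^2|I'|$ for all dyadic $I'\supseteq I$. Let $P_k$ be the orthogonal projection on the Haar functions of the kept squares of window $k$. Let $P_*$ be the projection on the Haar functions of the squares of level less than $K$ that are not kept.

A function $\varphi$ in the range of $P_k$ is supported in the kept squares of that window. It is constant on each of their children that is not kept, and these children tile the union of the kept squares. Each such child $I$ satisfies $p(I)\le4\Lambda^2|I|$. Therefore

$$\int\varphi^2\,dp\le4\Lambda^2\|\varphi\|_2^2 .\tag{5}$$

This also holds for mixtures of measures in the support of the prior.

### 3.2. The sampling error

**Lemma 3.1.** *Let $\lambda$ satisfy (4), let $\hat\lambda$ be the empirical measure of $n$ samples, and let $\varepsilon=\xi(\hat\lambda)-\xi(\lambda)$. Put $\theta^2=4\Lambda^4/K$. For a suitable $C_0$, all $k<N$ and all $Q\in\mathcal Q_k$:*

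- *(a) $\mathbb E(P_k\varepsilon,\varphi)^2\le\theta^2\|\varphi\|_2^2$ for all $\varphi\in L^2(E)$;*
- *(b) $\mathbb E\|P_*\varepsilon\|_*\lesssim1$;*
- *(c) $\big(\mathbb E[P_k\varepsilon]_Q^J\big)^{1/J}\le T_0/8$;*
- *(d) $\mathbb E\,R_Q(P_k\varepsilon)\lesssim K^{-49}$.*

*Proof.* (a) Apply (5) to $P_k\varphi$, and use $\beta^2/n=\Lambda^2/K$.

(b) Let $\mathcal I$ be a family of dyadic squares of level less than $K$, with Haar projection $P_{\mathcal I}$. A sample at $z$ contributes to $h(P_{\mathcal I}\xi(\hat\lambda))(x)$ a vector of length at most

$$\frac{3\beta}n\sum_{I\in\mathcal I,\ I\ni x,z}|I|^{-1/2}.$$

This geometric sum is at most twice its largest term. Hence

$$\mathbb E|h(P_{\mathcal I}\varepsilon)(x)|^2\lesssim\frac{\Lambda^2}K\sum_{I\in\mathcal I,\ I\ni x}\frac{p(I)}{|I|}.$$

So each level contributes $O(\Lambda^2/K)$ to the bound on $\mathbb E\|h(P_{\mathcal I}\varepsilon)\|_2^2$.

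At most $6\kappa N+J\lesssim K/\Lambda^2$ levels lie outside the windows. Their flux has expected $L^1$ norm $O(1)$. The other discarded squares lie in the union of the dyadic squares with $m(I)>\Lambda^2|I|$, which has area at most $3\Lambda^{-2}$. Their flux is supported there and has expected squared $L^2$ norm $O(\Lambda^2)$. We conclude by the Cauchy–Schwarz inequality and (2).

(c) Fix $x\in Q$ and $B\in\mathcal B$. A coordinate of $B^{1/2}D_By(x)$ has the form $(y,\varphi)$, with

$$\|\varphi\|_2^2\le\frac1{\ell^2}\sum_{a\le|\omega|\le b}\frac1{\omega\cdot B^{-1}\omega}\lesssim\int_{a/2\le|\omega|\le2b}\frac{d\omega}{\omega\cdot B^{-1}\omega}\lesssim J\sqrt{\det B}.$$

The comparison with the integral holds because $a\ell=\Gamma\gg\eta^{-1/2}$.

The function $P_k\varphi$ is constant on squares of side at least $\Gamma^4/(2\sqrt n)$. Thus each sample contributes $O(\theta\Gamma^{-4}\|\varphi\|_2)$ to $(P_k\varepsilon,\varphi)$. By (a) and Bernstein's inequality, the $L^J$ norm of this variable is $O(\theta\sqrt J\|\varphi\|_2)$.

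The supremum of a trigonometric polynomial with frequencies at most $b$ is at most twice its maximum on a grid of $O((b\ell)^2)=O(4^J)$ points. Taking a maximum over this grid and over $\mathcal B$ costs a constant factor in $L^J$. We obtain the bound $O(\theta J)$, and choose $C_0$ accordingly.

(d) Let $y=\mathbf 1_QP_k\varepsilon$ and $h=h(y)$. Let $h^\circ$ be the part of $h$ with frequencies in $[a,b]$. For a Haar function $\psi$ of window $k$, on a square of side $l$, we have $\Gamma/b\le l\le1/(a\Gamma)$. Hence

$$\|h_\psi-h_\psi^\circ\|_2^2\lesssim a^2l^4+l/b\lesssim l^2/\Gamma.$$

Here the low frequencies are bounded through $\|h_\psi\|_1\le l^2$, and the high ones through $\|h_\psi(\cdot+z)-h_\psi\|_2^2\lesssim l|z|$.

By (a), the covariance of the Haar coefficients of $y$ is at most $\theta^2$ times the identity. Since $J\theta^2\le1$, it follows that

$$\mathbb E\langle|h|^2\rangle_Q\lesssim1,\qquad\mathbb E\langle|h-h^\circ|^2\rangle_Q\lesssim\Gamma^{-1}.$$

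The minimizing property of $D_B$ gives, for every finite Haar sum $y$ in $Q$,

$$\|D_By\|_2\lesssim\eta^{-1/2}\|h(y)\|_2.\tag{6}$$

The field $D_By-h^\circ$ is divergence-free with frequencies at least $a$. So it equals $\nabla^\perp u$ with $\|u\|_2\le a^{-1}\|\nabla u\|_2$. Let $\chi$ be a cutoff that vanishes near $\partial Q$, equals $1$ at distance at least $1/a$ from it, and has $|\nabla\chi|\lesssim a$. Then $\int_Q\nabla f\cdot\nabla^\perp(\chi u)=0$. The remaining field $\nabla^\perp((1-\chi)u)$ has $L^2$ norm $O(\|\nabla u\|_2)$ and is supported on a fraction $O(1/\Gamma)$ of $Q$. By (2),

$$R_Q(y)\lesssim\langle|h-h^\circ|^2\rangle_Q^{1/2}+(\eta\Gamma)^{-1/2}\langle|h|^2\rangle_Q^{1/2},$$

which proves (d). ∎

### 3.3. The posterior noise

Now let $\lambda$ be drawn from the prior, and write $\xi=\xi(\lambda)$. Let $V_k$ consist of the integer $\lfloor F(\lambda)\rfloor$ and the masses $\lambda(Q,\pm)$, $Q\in\mathcal Q_k$. The Shannon entropy of $V_k$ is $O(4^{kJ}K)$. For an integer $t\in[3n,4n)$, set

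$$\mathcal Y=\sigma(Z_1,\dots,Z_t),\quad\mathcal F_k=\sigma(\mathcal Y,V_k),\quad\bar\xi=\mathbb E[\xi|\mathcal Y],\quad\bar\xi_k=\mathbb E[\xi|\mathcal F_k].$$

The next lemma says that the coarse masses carry almost no information about finer scales.

**Lemma 3.2.** *There is $t\in[3n,4n)$ such that, for all $k<N$,*

$$\mathbb E\big\|h\big(P_k(\bar\xi_k-\bar\xi)\big)\big\|_2^2\lesssim K^2\Gamma^{-4}.$$

*Proof.* Let $\bar\lambda=\mathbb E[\lambda|\mathcal Y]$ and $\bar\lambda_k=\mathbb E[\lambda|\mathcal F_k]$. These are the corresponding conditional laws of $Z_{t+1}$. So $\mathbb EH(\bar\lambda_k|\bar\lambda)$ is the mutual information of $V_k$ and $Z_{t+1}$ given $Z_1,\dots,Z_t$. By the chain rule, its sum over $t$ is at most the entropy of $V_k$. Divide by $4^{kJ}K$ and sum over $k$. We find one $t$ such that, for all $k<N$,

$$\mathbb EH(\bar\lambda_k|\bar\lambda)\lesssim N4^{kJ}K/n.$$

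For probability measures $P,P'$, the Cauchy–Schwarz inequality and the comparison of Hellinger distance with entropy give

$$\Big|\int\varphi\,d(P-P')\Big|^2\le2H(P|P')\int\varphi^2\,d(P+P').$$

With (5), this yields $\|P_k(\bar\xi_k-\bar\xi)\|_2^2\lesssim\beta^2\Lambda^2H(\bar\lambda_k|\bar\lambda)$. The squares of window $k$ have side at most $\Gamma^{-2}2^{-kJ}$. The quantity in the statement is therefore $O(\Lambda^4N\Gamma^{-4})$. ∎

Fix this $t$ and define

$$y_k=P_k(\xi-\bar\xi_k).$$

Conditionally on $\mathcal F_0$, the family $y=(y_k)$ is a noise.

Let $\varepsilon^0,\varepsilon^1,\varepsilon^2$ be the sampling errors of the first three blocks of $n$ samples. Each $\xi+\varepsilon^i$ is $\mathcal Y$-measurable. Therefore

$$\xi-\bar\xi=\mathbb E[\varepsilon^0|\mathcal Y]-\varepsilon^0,\qquad y_k=\mathbb E[P_k\varepsilon^0|\mathcal F_k]-P_k\varepsilon^0.\tag{7}$$

Since $\xi-\bar\xi$ has zero integral, we can write

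$$\xi=\bar\xi+\sum_ky_k+r,\qquad r=P_*(\xi-\bar\xi)+\sum_kP_k(\bar\xi_k-\bar\xi).\tag{8}$$

By Lemma 3.1(b), Jensen's inequality and Lemma 3.2, we have $\mathbb E\|r\|_*\lesssim1$.

**Lemma 3.3.** *There is a $\mathcal Y$-measurable array $\Sigma^*$ such that the defect of $y$, computed conditionally on $\mathcal F_0$, satisfies $\mathbb E\operatorname{def}(y)\lesssim K^{-40}$.*

*Proof.* By (7) and Lemma 3.1, $\mathbb ER_Q(y_k)\lesssim K^{-49}$, and the $L^J$ norm of $[y_k]_Q$ is at most $T_0/4$. Hence

$$\mathbb E\big[(1+[y_k]_Q^2)\mathbf 1_{[y_k]_Q>T_0}\big]\lesssim4^{-J}.$$

It remains to treat the second moments. Fix $Q\in\mathcal Q_k$ and $B\in\mathcal B$. Let $\mathsf b(u,v)$ be one entry of $\langle D_Bu\otimes D_Bv\rangle_Q$. Since $\|D_Bu\|_2\lesssim\eta^{-1/2}a^{-1}\|u\|_2$, we have

$$|\mathsf b(u,v)|+|\mathsf b(v,u)|\lesssim\eta^{-1}\Gamma^{-1}\|u\|_{L^2(Q)}\,[v]_Q.\tag{9}$$

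Put $z=-P_k\varepsilon^0$ and $z^i=z+P_k\varepsilon^i$ for $i=1,2$. Both $z^1$ and $z^2$ are $\mathcal Y$-measurable, and

$$\mathsf b(z^1,z^2)-\mathsf b(z,z)=\mathsf b(P_k\varepsilon^1,z^2)+\mathsf b(z,P_k\varepsilon^2).$$

Given $\lambda$, the $\varepsilon^i$ are independent. So each term on the right is a linear form applied to an independent sampling error, and (9) bounds the norm of that form. Lemma 3.1(a) and (c) give

$$\mathbb E|\mathsf b(z^1,z^2)-\mathsf b(z,z)|\lesssim\eta^{-1}\Gamma^{-1}.$$

Let $\bar z=\mathbb E[z|\mathcal Y]$ and $\bar z_k=\mathbb E[z|\mathcal F_k]$. Then $y_k=z-\bar z_k$, and

$$\mathbb E[\mathsf b(y_k,y_k)|\mathcal F_k]=\mathbb E[\mathsf b(z,z)|\mathcal F_k]-\mathsf b(\bar z_k,\bar z_k).$$

We have $\bar z_k-\bar z=P_k(\bar\xi_k-\bar\xi)$. By (6), Lemma 3.1(c), Lemma 3.2 and the Cauchy–Schwarz inequality,

$$\sum_{Q\in\mathcal Q_k}|Q|\,\mathbb E|\mathsf b(\bar z_k,\bar z_k)-\mathsf b(\bar z,\bar z)|\lesssim\eta^{-1}K\Gamma^{-2}.$$

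Take $\mathsf b(z^1,z^2)-\mathsf b(\bar z,\bar z)$ as the corresponding entry of $\Sigma^*_{Q,B}$. Summing over at most $K$ matrices and $K$ windows finishes the proof. ∎

### 3.4. End of the proof

Let $\lambda'$ be a copy of $\lambda$, conditionally independent given $\mathcal Y$, and mark the associated objects with a prime. Condition on

$$\mathcal H=\sigma\big(\mathcal Y,\lfloor F(\lambda)\rfloor,\lfloor F(\lambda')\rfloor\big).$$

Then $y$ and $y'$ are two noises. The array $\Sigma^*$ and the function $\bar\xi$ are deterministic and common to both.

Let $f$ be an optimal potential for $\lambda$, and let $f'$ be given by Theorem 2.3. By its second assertion $f'$ is admissible. By its first assertion, $(f,\bar\xi)$ and $(f',\bar\xi)$ have the same conditional mean. The third assertion and (8) therefore give

$$\mathbb E[F(\lambda)-F(\lambda')|\mathcal H]\le C+CK\big(\operatorname{def}(y)+\operatorname{def}(y')\big)+\mathbb E\big[\|r\|_*+\|r'\|_*\,\big|\,\mathcal H\big].$$

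The right-hand side is nonnegative and has expectation $O(1)$. The left-hand side is within $2$ of $F(\lambda)-F(\lambda')$. By symmetry and Jensen's inequality,

$$\mathbb E\big|F(\lambda)-\mathbb E[F(\lambda)|\mathcal Y]\big|\le2\,\mathbb E\big(F(\lambda)-F(\lambda')\big)_+\lesssim1.$$

This bounds the Bayes risk. Since $\beta^{-1}\lesssim n^{-1/2}(\log n)^\gamma$, Theorem 2.1 follows. ∎

## 4. Proof of Theorem 2.3

We build $\nabla f'$ as a weighted mean of the values of $\nabla f$. The weights are updated from coarse to fine scales so as to correlate with $y'$. Each update uses up some of the spread of the weighted law of $\nabla f$. The correlation of $f$ with $y_k$ forces enough new spread to appear. We first introduce a functional that measures this spread.

### 4.1. Two lemmas

Let $\rho$ be the probability density on $\mathbb R^2$ proportional to $\exp(-\sqrt{1+|g|^2})$. Its score $\zeta=-\nabla\log\rho$ is 1-Lipschitz, bounded by $1$, and centered under $\rho$.

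Consider a finite set with a positive probability $\mathsf p$, and a function $U$ from this set to the unit disc. Define

$$\Psi(\mathsf p,U)=\sup_\pi\big\{\mathbb E_\pi[g\cdot U(\alpha)]-\delta H(\pi|\rho\otimes\mathsf p)\big\},$$

where $\pi$ runs over the laws of pairs $(g,\alpha)$ with marginals $\rho$ and $\mathsf p$. Clearly $0\le\Psi\le\int|g|\rho\lesssim1$.

**Lemma 4.1.** *There is a unique optimal $\pi$. Set*

$$\bar\zeta(\alpha)=\mathbb E_\pi[\zeta(g)|\alpha],\qquad A=\mathbb E_\pi[\zeta(g)\otimes U],\qquad s(g,\alpha)=-\nabla_g\log\pi(g|\alpha).$$

*Then $A$ is symmetric, $0\le A\le1$, $|s|\le3/\delta$, and $\delta\,\mathbb E_\pi[s\otimes s]\le A+\delta$.*

*Suppose moreover that each point $\alpha$ is split into finitely many points $\alpha_+$, with conditional probabilities $P(\alpha_+|\alpha)>0$, and extend $\pi$ by this kernel. Let $U_+(\alpha_+)$ take values in the unit disc, and put $\Delta=U_+-U$. There is a vector $v_0$ with the following property. Let $T'\le\delta/20$. Let $S(\alpha_+)$ and $\tau$ be vectors with $|S|,|\tau|\le T'$ and $\mathbb E[S|\alpha]=0$. Put*

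$$\mathsf p_+(\alpha_+)=\mathsf p(\alpha)\,(1+\tau\cdot\bar\zeta(\alpha))\,P(\alpha_+|\alpha).$$

*Then*

$$\begin{aligned}\Psi(\mathsf p_+,U_+)\ge{}&\Psi(\mathsf p,U)+\mathbb E_\pi[g\cdot\Delta]+v_0\cdot\tau+\mathbb E_\pi[S\cdot U_+]\\&-\frac\delta2\mathbb E_\pi(S\cdot s)^2-\frac12A\tau\cdot\tau-C\Big(\frac{T'^3}{\delta^2}+T'^2\,\mathbb E_\pi|\Delta|\Big).\end{aligned}$$

**Lemma 4.2.** *Let $Q\in\mathcal Q_k$ with $k<N$, and let $\Theta:Q\to\mathbb R^2$ be 1-Lipschitz. Let $B\in\mathcal B$, and let $A$ be a matrix with $|A-B|\le3\delta$. Suppose that*

$$\operatorname{Av}_q|\langle\nabla\Theta\rangle_q-A|^2\le e^2.$$

*Let $D=D_By$ satisfy $|D|\le T$. There is a smooth $G:\mathbb R^2\to\mathbb R$ with*

$$G\circ\Theta=0\text{ on }\partial Q,\qquad|\nabla G|\lesssim T,\qquad|\nabla^2G|\lesssim T/(\Gamma\ell'),$$

*such that both $\langle\nabla(G\circ\Theta)\cdot D\rangle_Q$ and $\langle B\,\nabla G(\Theta)\cdot\nabla G(\Theta)\rangle_Q$ are equal to*

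$$\langle BD\cdot D\rangle_Q+O\big(T^2\delta/\eta+T^2e^2/\delta^2\big).$$

These lemmas are proved in Appendices A and B.

### 4.2. Construction of $f'$

Discard the points of $\Omega$ and $\Omega'$ of probability zero. For $Q\in\mathcal Q_k$, let

$$U_Q=\mathbb E[\langle\nabla f\rangle_Q|\mathcal F_k].$$

These variables form a martingale on $\Omega\times E$, bounded by $1$. With $\Delta_q=U_q-U_Q$, we thus have

$$\operatorname{Av}_q\mathbb E[\Delta_q|\mathcal F_k]=0,\qquad\sum_{k<N}\sum_{Q\in\mathcal Q_k}|Q|\operatorname{Av}_q\mathbb E|\Delta_q|^2\le1.\tag{10}$$

We construct positive weights $w_Q$ on $\Omega\times\Omega'$. For $Q\in\mathcal Q_k$ they will be $\mathcal F_k\otimes\mathcal F_k'$-measurable and satisfy

$$\mathbb Ew_Q=1,\qquad\mathbb E'w_Q=1.\tag{11}$$

Start from $w_E=1$. Suppose $w_Q$ has been defined, and fix an atom of $\mathcal F'_k$. Write $\mathbb E'_k$ for expectation on that atom, and $\mathbb E_w[\cdot]=\mathbb E[w_Q\,\cdot]$.

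Apply Lemma 4.1 to the atoms of $\mathcal F_k$, with the probability $w_Q\mathbb P$ and the function $U_Q$. This gives $\pi,\bar\zeta,A,s$ and a value $\Psi_Q$. Define

$$\Theta(x)=\mathbb E_w[\bar\zeta f(x)],\qquad x\in Q.$$

This map is 1-Lipschitz, and $\langle\nabla\Theta\rangle_q=A+\mathbb E_w[\bar\zeta\otimes\Delta_q]$. So the hypothesis of Lemma 4.2 on $\Theta$ holds with

$$e^2=e_Q^2:=\operatorname{Av}_q\mathbb E_w|\Delta_q|^2.$$

Call $Q$ *regular* if $A\ge\eta$. In that case round the entries of $A+2\delta$ to $\delta\mathbb Z$. Otherwise round those of $A+\eta+2\delta$. In both cases we obtain $B\in\mathcal B$ with $B\ge A+\delta$. For regular cells $|B-A|\le3\delta$, and for the others $\det B\lesssim\eta$.

If $Q$ is regular and $[y'_k]_Q\le T_0$, let $G^0$ be given by Lemma 4.2 for $D=D_By'_k$. Otherwise let $G^0=0$. Set

$$G=G^0-\mathbb E'_kG^0,\qquad\varphi_k=G\circ\Theta\ \text{ on }Q,$$

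$$\tau_q=\langle\nabla G(\Theta)\rangle_q,\qquad w_q=w_Q(1+\tau_q\cdot\bar\zeta).$$

We have $|\tau_q|\lesssim T$, $\mathbb E'_k\tau_q=0$ and $\mathbb E_w\bar\zeta=0$. Hence $w_q$ is positive and satisfies (11).

The function $\varphi_k$ vanishes on the boundaries of the cells of $\mathcal Q_k$, so it is Lipschitz on $E$. It is $\mathcal F'_{k+1}$-measurable, with zero mean given $\mathcal F'_k$. Define

$$f'=\mathbb Ef+\sum_{k<N}c_k\varphi_k,\qquad c_k=1-\frac{k+1}\Gamma.$$

The first assertion of the theorem is immediate.

For the second, fix $x$ off the cell boundaries at which every value of $f$ is differentiable. Let $w_k$ be the weight of the cell of $\mathcal Q_k$ containing $x$. The oscillation of $\nabla G(\Theta)$ on a cell $q$ is $O(T/\Gamma)$, hence at most $1/\Gamma$. Therefore

$$\nabla\varphi_k(x)=\mathbb E\big[w_k\,(\nabla G(\Theta(x))\cdot\bar\zeta)\,\nabla f(x)\big]=\mathbb E\big[(w_{k+1}-w_k+r_k)\nabla f(x)\big],$$

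with $|r_k|\le w_k/\Gamma$ and $\mathbb Er_k=0$. Summation by parts gives $\nabla f'(x)=\mathbb E[w^*\nabla f(x)]$, where

$$w^*=c_{N-1}w_N+\sum_{k<N}\Big(\frac{w_k}\Gamma+c_kr_k\Big)\ge0,\qquad\mathbb Ew^*=1.$$

This proves the second assertion.

### 4.3. The balance in one cell

Fix again $Q\in\mathcal Q_k$ and an atom of $\mathcal F'_k$. We want to compare

$$\mathcal I_Q=\mathbb E_w\langle fy_k\rangle_Q\qquad\text{and}\qquad\mathcal I'_Q=\mathbb E'_k\langle\varphi_ky'_k\rangle_Q.$$

Put

$$\mathcal E=\mathbb E'_k\big[\langle BD_By'_k\cdot D_By'_k\rangle_Q\,\mathbf 1_{[y'_k]_Q\le T_0}\big],\qquad d=\mathbb E_wd_Q+d'_Q,$$

$$\epsilon_Q=T_0^2\sqrt\eta+\frac{T^2\delta}\eta+\frac{T^3}{\delta^2}+\frac{T^2e_Q^2}{\delta^2}+\frac1\Gamma+Kd.$$

*Step 1. The contribution of $y'$.* We claim that

$$|\mathcal I'_Q-\mathcal E|\lesssim\epsilon_Q,\qquad\mathbb E'_k\operatorname{Av}_qA\tau_q\cdot\tau_q\le\mathcal E+C\epsilon_Q.\tag{12}$$

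If $Q$ is not regular, then $G=0$ and $\mathcal E\le T_0^2\sqrt{\det B}\lesssim T_0^2\sqrt\eta$, so (12) holds.

Suppose $Q$ is regular. Since $\mathbb E'_ky'_k=0$, we may replace $G$ by $G^0$ in $\mathcal I'_Q$. The first bound then follows from the definition of $R_Q$ and Lemma 4.2. For the second, use $A\le B$ and note that averaging over $q$ and centering can only decrease the mean of a nonnegative quadratic form. Then apply Lemma 4.2 again.

*Step 2. The contribution of $y$.* Let

$$\widetilde D=\mathbf 1_{[y_k]_Q\le T_0}\,D_By_k,\qquad S_q=\langle\widetilde D\rangle_q-\mathbb E[\langle\widetilde D\rangle_q|\mathcal F_k].$$

Then $|S_q|\le2T$, and we claim that

$$\big|\mathcal I_Q-\operatorname{Av}_q\mathbb E_w[S_q\cdot U_q]\big|\lesssim\epsilon_Q,\qquad\delta\operatorname{Av}_q\mathbb E_\pi(S_q\cdot s)^2\le\mathcal E+C\epsilon_Q.\tag{13}$$

Replacing $fy_k$ by $\nabla f\cdot\widetilde D$ in $\mathcal I_Q$ costs $O(\eta^{-1/4}d)$. By Bernstein's inequality for trigonometric polynomials, $\widetilde D$ varies by $O(Tb\ell')=O(\Gamma^{-3})$ on each $q$. After replacing $\widetilde D$ by $\langle\widetilde D\rangle_q$, we may replace $\langle\nabla f\rangle_q$ by $U_q$, because the other factors are $\mathcal F_{k+1}$-measurable. Finally $\mathbb E[D_By_k|\mathcal F_k]=0$, so $|\mathbb E[\widetilde D|\mathcal F_k]|\lesssim\eta^{-1/4}d_Q$. This proves the first bound.

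For the second, let $M=\delta\,\mathbb E_\pi[s\otimes s|\alpha]$. This matrix is $\mathcal F_k$-measurable, with $0\le M\le9/\delta$ and $\mathbb E_wM\le A+\delta\le B$. By Jensen's inequality,

$$\operatorname{Av}_q\mathbb E[S_q\otimes S_q|\mathcal F_k]\le\mathbb E[\Sigma_{Q,B}(y_k)|\mathcal F_k].$$

The right-hand side is within $d_Q+d'_Q$ of the nonnegative matrix $\Sigma'=\mathbb E'_k\Sigma_{Q,B}(y'_k)$, which is constant on $\Omega$. Hence

$$\delta\operatorname{Av}_q\mathbb E_\pi(S_q\cdot s)^2\le\operatorname{tr}(B\Sigma')+Cd/\delta\le\mathcal E+CKd.$$

*Step 3. Cancellation.* Apply the second part of Lemma 4.1 for each $q$, with $U_+=U_q$, $S=S_q$, $\tau=\tau_q$ and $T'=CT$. Average over $q$ and take $\mathbb E'_k$. The term $\mathbb E_\pi[g\cdot\Delta_q]$ disappears by (10). The term $v_0\cdot\tau_q$ disappears because $v_0$ is fixed on our atom and $\mathbb E'_k\tau_q=0$. Also $T^2e_Q\le T^2\delta+T^2e_Q^2/\delta\lesssim\epsilon_Q$. By (12) and (13),

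$$\mathbb E'_k\operatorname{Av}_q\Psi_q\ge\Psi_Q+\mathcal I_Q-\tfrac12\mathcal E-\tfrac12\mathcal E-C\epsilon_Q.$$

Using the first bound in (12), we conclude that

$$\mathcal I'_Q+\mathbb E'_k\operatorname{Av}_q\Psi_q\ge\mathcal I_Q+\Psi_Q-C\epsilon_Q.\tag{14}$$

### 4.4. Summation

Multiply (14) by $|Q|$, take $\mathbb E'$, and sum over all cells and all $k<N$. The terms in $\Psi$ telescope and leave $O(1)$.

The variables $fy_k$, $\Delta_q$ and $d_Q$ do not depend on the point of $\Omega'$. Since $\mathbb E'w_Q=1$, the weights disappear from their expectations. By (3) and (10),

$$\sum_k\sum_Q|Q|\,\mathbb E'\epsilon_Q\lesssim1+K\big(\operatorname{def}(y)+\operatorname{def}(y')\big)=:\mathcal M.$$

We obtain

$$\sum_k\mathbb E'(\varphi_k,y'_k)\ge\sum_k\mathbb E(f,y_k)-C\mathcal M.$$

Both $(\varphi_k)$ and $(y'_k)$ are martingale differences, so

$$\mathbb E'\Big(f',\sum_ky'_k\Big)=\sum_kc_k\,\mathbb E'(\varphi_k,y'_k).$$

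By (12) and $\mathcal E\le3T_0^2$, replacing each $c_k$ by $1$ changes this sum by at most $C(N/\Gamma)(NT_0^2+\mathcal M)\lesssim\mathcal M$. This proves the third assertion of Theorem 2.3. ∎

## Appendix A. An entropic transport functional

We prove Lemma 4.1.

*Step 1. The optimizer.* For a real vector $u=(u_\alpha)$, put

$$L(g)=\delta\log\sum_\alpha\mathsf p(\alpha)\,e^{(g\cdot U(\alpha)-u_\alpha)/\delta}.$$

The function $u\mapsto\sum\mathsf p(\alpha)u_\alpha+\int L\rho$ is convex, invariant under addition of constants, and coercive modulo constants. At a minimizer, the first-order condition says that

$$\pi=e^{i}\,\rho\otimes\mathsf p,\qquad i(g,\alpha)=\big(g\cdot U(\alpha)-L(g)-u_\alpha\big)/\delta,$$

has marginals $\rho$ and $\mathsf p$. The value of any other coupling $\pi'$ is the value of $\pi$ minus $\delta H(\pi'|\pi)$. So $\pi$ is the unique optimizer.

Differentiation gives

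$$\nabla L=\mathbb E_\pi[U|g],\qquad\nabla^2L=\delta^{-1}\operatorname{Cov}_\pi(U|g),\qquad s=\zeta+(\nabla L-U)/\delta.$$

Integrating by parts, $A=\int\rho\,\nabla^2L$, which is symmetric and nonnegative. Moreover

$$\delta\,\mathbb E_\pi[s\otimes s]=\delta\,\mathbb E_\pi[\zeta\otimes\zeta]+A.$$

The first claims follow from $|\zeta|,|U|\le1$. Integration by parts also gives

$$\mathbb E_\pi[s|\alpha]=0,\qquad\mathbb E_\pi[s\otimes g|\alpha]=\mathrm{Id}.\tag{15}$$

*Step 2. A competitor.* Write $X=S\cdot s$ and $Y=\tau\cdot\zeta$. Then $|X|\le3T'/\delta$ and $|Y|\le T'$. Set

$$\pi_+=(1+X+Y)\pi.$$

We have $\mathbb E_\pi[X|g,\alpha]=0$ and, by (15), $\mathbb E_\pi[X|\alpha_+]=0$. So $\pi_+$ has marginals $(1+Y)\rho$ and $\mathsf p_+$.

We restore the first marginal by Moser's flow [16]. The densities $(1+t\,\tau\cdot\zeta)\rho$, $0\le t\le1$, solve the continuity equation with the Lipschitz velocity field $\tau/(1+t\,\tau\cdot\zeta)$. The backward flow is a diffeomorphism $g\mapsto\tilde g$ that sends $(1+Y)\rho$ to $\rho$. Since $\zeta$ is bounded and Lipschitz,

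$$\tilde g=g-\tau+\tfrac12Y\tau+O(T'^3).$$

Our competitor is the law of $(\tilde g,\alpha_+)$ under $\pi_+$.

*Step 3. Its correlation.* We have

$$(1+X+Y)\tilde g=g+(Yg-\tau)+X(g-\tau)-\tfrac12Y\tau+O(T'^3/\delta).$$

Take the scalar product with $U_+$ and integrate against $\pi$. The second term is linear in $\tau$ and does not involve $S$. By (15), the third gives $\mathbb E_\pi[S\cdot U_+]$. The fourth gives $-\frac12A\tau\cdot\tau+O(T'^2\mathbb E_\pi|\Delta|)$.

*Step 4. Its entropy.* The entropy in the definition of $\Psi$ is a mutual information. It is unchanged by the map $g\mapsto\tilde g$, and it is at most the relative entropy with respect to any product measure. Choose the product of $(1+Y)\rho$ and the law of $\alpha_+$ under $\pi$. We get the upper bound

$$\mathbb E_\pi[(1+Y)\,i]+\mathbb E_\pi\Big[(1+Y+X)\log\Big(1+\frac X{1+Y}\Big)\Big].$$

The first term is $H(\pi|\rho\otimes\mathsf p)$ plus a linear function of $\tau$. Since $\mathbb E_\pi[X|g,\alpha]=0$, Taylor's formula shows that the second is $\frac12\mathbb E_\pi X^2+O(T'^3/\delta^3)$. Multiplying by $\delta$ and subtracting from the result of Step 3 proves the lemma. ∎

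## Appendix B. Test functions in Lipschitz coordinates

We prove Lemma 4.2. Write $BD=\nabla v$, where $v$ is a periodic trigonometric polynomial with frequencies in $[a,b]$. The direct and reverse Bernstein inequalities give

$$|\nabla D|\lesssim Tb,\qquad|v|\lesssim T/a=T\ell/\Gamma.$$

We use the following standard fact [1, 10]. If $u$ is Lipschitz on a square $Q$ and $u^*$ is the Hardy–Littlewood maximal function of $|\nabla u|\mathbf 1_Q$, then

$$|u(x)-u(x')|\lesssim|x-x'|\,\big(u^*(x)+u^*(x')\big)\quad\text{on }Q,\qquad\|u^*\|_2\lesssim\|\nabla u\|_{L^2(Q)}.$$

*Step 1. A bi-Lipschitz approximation of $\Theta$.* Extend $\Theta$ to the plane by composing it with the projection onto $Q$. Let $\widetilde\Theta$ be its mollification at radius $r=\Gamma\ell'$, so that $|\widetilde\Theta-\Theta|\le r$.

At distance more than $2r$ from $\partial Q$, replacing $\nabla\Theta$ by its averages on the cells $q$ changes its mollification by $O(\ell'/r)=O(1/\Gamma)$. The remaining part of $Q$ has relative area $O(r/\ell)=O(\Gamma^{-9})$. Thus

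$$\langle|\nabla\widetilde\Theta-A|^2\rangle_Q\lesssim e^2+\Gamma^{-2}.$$

Apply the fact above to $u(x)=\widetilde\Theta(x)-Ax$. It is $O(\delta)$-Lipschitz on $\mathcal G=\{x\in Q:u^*(x)\le\delta\}$, and

$$|Q\setminus\mathcal G|\lesssim|Q|\,(e^2+\Gamma^{-2})/\delta^2.$$

Extend $u|_{\mathcal G}$ to an $O(\delta)$-Lipschitz map of the plane and add $Ax$. We obtain a map $\Phi$, equal to $\widetilde\Theta$ on $\mathcal G$, such that $\Phi(x)-Bx$ is $O(\delta)$-Lipschitz. Since $\delta\ll\eta$, the map $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R^2$ with $(2/\eta)$-Lipschitz inverse. Almost everywhere,

$$\nabla(v\circ\Phi^{-1})=D\circ\Phi^{-1}+O(T\delta/\eta).\tag{16}$$

*Step 2. Definition of $G$.* Put $t=\ell\,\Gamma^{-1/2}$, which is much larger than $r$. Let $\chi:\mathbb R^2\to[0,1]$ be $(1/t)$-Lipschitz, equal to $0$ within distance $t$ of $\Theta(\partial Q)$ and to $1$ beyond distance $2t$. Set

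$$G_1=\chi\cdot(v\circ\Phi^{-1}),$$

and let $G$ be the mollification of $G_1$ at radius $r$. By (16) and the bound on $v$, we have $|\nabla G_1|\lesssim T$. The bounds on $\nabla G$ and $\nabla^2G$ follow. Both $G\circ\Theta$ and $G_1\circ\widetilde\Theta$ vanish on $\partial Q$, and they differ by $O(Tr)$ on $Q$.

Let $\mathcal G'$ be the set of $x\in\mathcal G$ such that $\Phi(x)$ is at distance more than $3t$ from $\Theta(\partial Q)$. This curve has length at most $4\ell$, so its $3t$-neighbourhood has area $O(\ell t)$. Hence $|\mathcal G\setminus\mathcal G'|\lesssim\ell t/\eta^2$, and

$$|Q\setminus\mathcal G'|\lesssim|Q|\,\big(e^2/\delta^2+\delta/\eta\big).\tag{17}$$

*Step 3. The quadratic term.* Let $x\in\mathcal G'$. On the ball of centre $\Theta(x)$ and radius $r$, we have $\chi=1$ and $|\Phi^{-1}-x|\le4r/\eta$. Since $br=\Gamma^{-2}$, (16) gives

$$\nabla G(\Theta(x))=D(x)+O(T\delta/\eta).$$

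Outside $\mathcal G'$, both $\nabla G(\Theta)$ and $D$ are $O(T)$. With (17), this proves the estimate on $\langle B\nabla G(\Theta)\cdot\nabla G(\Theta)\rangle_Q$.

*Step 4. The linear term.* Integrating by parts, with $|\operatorname{div}D|\lesssim Tb$, we get

$$\langle\nabla(G\circ\Theta)\cdot D\rangle_Q=\langle\nabla(G_1\circ\widetilde\Theta)\cdot D\rangle_Q+O(T^2br).$$

The function $G_1\circ\widetilde\Theta$ is $O(T)$-Lipschitz and equals $v$ on $\mathcal G'$. Its gradient is therefore $BD$ almost everywhere on $\mathcal G'$. Using (17) once more completes the proof. ∎

## References

[1] E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. *Arch. Rational Mech. Anal.* 86, 1984.

[2] M. Ajtai, J. Komlós and G. Tusnády. On optimal matchings. *Combinatorica* 4, 1984.

[3] L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. *Probab. Theory Related Fields* 173, 2019.

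[4] V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan. Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717, 2026.

[5] S. Bobkov and M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. *Ann. Appl. Probab.* 31, 2021.

[6] E. Boissard. Simple bounds for the convergence of empirical and occupation measures in 1-Wasserstein distance. arXiv:1103.3188, 2011.

[7] F. Bolley, A. Guillin and C. Villani. Quantitative concentration inequalities for empirical measures on non-compact spaces. *Probab. Theory Related Fields* 137, 2007.

[8] S. Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. *C. R. Math. Acad. Sci. Paris* 361, 2023.

[9] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23, 2013.

[10] P. Hajłasz. Sobolev spaces on an arbitrary metric space. *Potential Anal.* 5, 1996.

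[11] K. Kato and B. Wang. Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713, 2026.

[12] N. V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. *Probab. Theory Related Fields* 117, 2000.

[13] T. Liang. On the minimax optimality of estimating the Wasserstein metric. arXiv:1908.10324, 2019.

[14] T. Manole and J. Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. *Ann. Appl. Probab.* 34, 2024.

[15] A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19, 2008.

[16] J. Moser. On the volume elements on a manifold. *Trans. Amer. Math. Soc.* 120, 1965.

[17] J. Niles-Weed and P. Rigollet. Estimation of Wasserstein distances in the spiked transport model. *Bernoulli* 28, 2022.

[18] S. Park, K.-S. Moon and H. Kim. Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490, 2026.

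[19] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *Proc. SODA*, 2012.

[20] M. Talagrand. The Ajtai–Komlós–Tusnády matching theorem for general measures. In *Probability in Banach Spaces 8*, Birkhäuser, 1992.

[21] G. Valiant and P. Valiant. The power of linear estimators. *Proc. FOCS*, 2011.
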